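\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\begin{document}

\title{Gas-phase 4d-f absorption as a unique fingerprint of cage shape\\
and atom position in model endohedral metallofullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in a continuous-shell model, that the x-ray absorption near edge
structure (XANES) on the 4d giant dipole resonance determines the geometry
of an endohedral fullerene even after orientational averaging. Within three
families of axially symmetric cages, two of them with a free profile
function, the cross section in any energy window fixes the entire shape and
the position of the atom, to all orders of multiple scattering. With no
symmetry assumed, the single-scattering signal yields a number that equals
one for every spherical cage, centered or not, and exceeds one otherwise. It
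also identifies each cage of the egg-shaped family among all closed
surfaces. For a given cage, multiple scattering preserves these distinctions
except possibly at a discrete set of well depths.
\end{abstract}
\maketitle

An atom enclosed in a fullerene is a source of electron waves inside a partly
reflecting cavity. The returning waves modulate its photoabsorption cross
section, and the effect is large on the 4d-f giant dipole resonance of Xe, Ba
and La \cite{early}. This x-ray absorption near edge structure (XANES), also
known as confinement resonances \cite{CDM}, has been measured in
${\rm Xe@C}_{60}^+$ \cite{exp}.

Luberek and Wendin \cite{LW} proposed to use the modulation as a structural
fingerprint. They computed spectra of three oriented ${\rm Ba@C}_n$ models,
namely a centered sphere, a sphere with a displaced atom and a capped tube,
and obtained visibly different patterns. They left open whether such patterns
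are unambiguous in general, and found that peak spacings do not give precise
distances. Later work treated displaced atoms in oriented cages
\cite{Baltenkov} and extracted the radii of centered spherical shells by
Fourier analysis \cite{McCune}. For the gas phase, Korol and Solov'yov
\cite{KS} showed, to first order in the potential of a spherical shell, that a
displacement damps the oscillations. Damping alone identifies nothing,
however, since a deformation also spreads the atom-wall distances. For the
related problem of a wave recorded at its own source, uniqueness is known for
radial potentials and for two potentials of which one lies everywhere above
the other \cite{Rakesh}. Neither case covers a change of shape.

In this Letter we show that the {\em orientation-averaged} spectrum determines
the geometry. We first enlarge the three examples of Ref.~\cite{LW} to three
families and prove that no two members have the same spectrum, with the giant
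resonance and all orders of multiple scattering included (result A). We then
drop all symmetry assumptions. We obtain an exact test for a spherical cage
and a uniqueness theorem for egg-shaped cages in single scattering (result B),
and carry these distinctions over to full multiple scattering for generic well
depth (result C).

The emitter sits at the origin, and $\hbar=2m=1$. A {\em cage} $\Sigma$ is the
continuously differentiable boundary of a bounded connected region containing
the origin. Cages related by a rotation about the origin are identified. Thus
$\Sigma$ specifies both the shape of the shell and the position of the atom.
As in Ref.~\cite{LW}, carbon is spread uniformly over $\Sigma$. It produces a
well $-\lambda W$ of finite thickness,
\begin{equation}
W(\x)=\int_\Sigma v(\x-\y)\,dS_\y .
\end{equation}
The function $v$ is radial and continuously differentiable, positive for
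$|\x|<b$ and zero otherwise. The real constant $\lambda\ne0$ sets the depth.
The atom occupies the ball $r\le a$, and we assume $r>a+b$ on $\Sigma$.

An excited state consists of an electron and a hole in one of the five 4d
orbitals. Its Hamiltonian is
\begin{equation}
H=H_A-\lambda W,\qquad H_A=-\nabla^2+U .
\end{equation}
Here $U$ is any bounded self-adjoint operator that acts within $r\le a$ and is
invariant under rotations and inversion. It may be nonlocal and may mix the
hole states. It therefore accommodates the atomic potential (with a finite
nucleus) and the electron-hole interaction that builds the giant resonance at
the Tamm-Dancoff level. The three components of the dipole operator create
states $\Psi_x,\Psi_y,\Psi_z$ confined to $r\le a$. We collect them into one
15-component function $\Psi$. Averaging over orientations is the same as
averaging over polarizations, so the gas-phase cross section is
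\begin{equation}
\sigma(\omega)=\text{const}\times\omega\,{\rm Im}\,g(\omega-I+i\Gamma),
\qquad g(z)=\langle\Psi|(H-z)^{-1}|\Psi\rangle ,
\end{equation}
where $I$ is the threshold and $\Gamma>0$ is the half width of the core hole.
The atomic quantities, $v$ and $\lambda$ are regarded as known, and $\Sigma$
is the unknown. Unlike the self-consistent shell of Ref.~\cite{LW}, our shell
is a static short-range potential, as in Refs.~\cite{CDM,Baltenkov,KS}.

To compare two spectra we continue $g$ to negative energy. Let $\Delta(z)$ be
the difference of $g$ for two cages. It is analytic off a real half line, is
bounded for ${\rm Im}\,z\ge\Gamma$, and vanishes as ${\rm Im}\,z\to\infty$.
Suppose that the spectra agree in a {\em window}, meaning any open interval of
photon energies. By analyticity ${\rm Im}\,\Delta=0$ on the whole line
${\rm Im}\,z=\Gamma$. Being bounded and harmonic, ${\rm Im}\,\Delta$ then
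vanishes above that line, and so $\Delta\equiv0$. Hence {\em the spectrum in
any window determines $g(-\kappa^2)$ for all large $\kappa$}. The same
argument applies to derivatives of $g$ with respect to $\lambda$ or to a shape
parameter.

At $z=-\kappa^2$ multiple scattering can be controlled for any $\lambda$. Let
$G_0$, $G_A$ and $G$ be the resolvents of $-\nabla^2$, $H_A$ and $H$ at this
energy, and put $u=G_A\Psi$, $\phi=G\Psi$. Outside the atom $u$ is a decaying
free wave, and the selection rules give
\begin{equation}
u=\frac{e^{-\kappa r}}{r}\sum_{l=1,3}c_l(\kappa)\,B_l(1/\kappa r)\,
{\cal Y}_l(\hat\x).
\label{u}
\end{equation}
Here $B_l$ is a polynomial of degree $l$ with $B_l(0)=1$, and the
${\cal Y}_l$ are fixed 15-component angular functions. The products
${\cal Y}_l^\dagger{\cal Y}_{l'}$ are rotation invariant, so they can be
normalized to $\delta_{ll'}$ in every direction. Put
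$N^2=|c_1|^2+|c_3|^2$. The $c_l$ are analytic, and we exclude the trivial case
$N\equiv0$ of an atom that emits nothing. The zeros of $N$ are then isolated,
and limits $\kappa\to\infty$ are understood to avoid them.

Choose a layer $r_1\le r\le r_2$, with $r_1>a$, containing all points within
distance $b$ of $\Sigma$. Let $M$ be the maximum of $e^{\kappa r}|\phi|$ in
the layer, and let $C$ denote constants independent of $\kappa$. We have
\begin{equation}
\phi-u=\lambda G_AW\phi=\lambda\,(G_0-G_0TG_0)\,W\phi,\qquad T=U-UG_AU ,
\label{dyson}
\end{equation}
where $T$ acts within $r\le a$ and is uniformly bounded for large $\kappa$.
With $r=|\x|$, $r'=|\x'|$ and $s=|\x-\x'|$, the volume element is
$d^3x'=(2\pi/r)\,sr'\,ds\,dr'$. Since $s\ge r-r'$,
\begin{equation}
\int_{r'\le r_2}\frac{e^{-\kappa(s+r'-r)}}{s}\,d^3x'
\le\frac{\pi r_2^2}{\kappa r}.
\end{equation}
The same integral with $s^2$ in the denominator is bounded. In the layer,
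therefore, $|G_0W\phi|\le CMe^{-\kappa r}/\kappa$ and
$|\nabla G_0W\phi|\le CMe^{-\kappa r}$. The term containing $T$ propagates
from the layer to the atom and back. It and its gradient are at most
$C\kappa Me^{-\kappa r}e^{-2\kappa(r_1-a)}$. Equation (\ref{dyson}) now gives
$M\le CN+CM/\kappa$, so $M\le CN$ for large $\kappa$. Consequently
$|\phi-u|\le CNe^{-\kappa r}/\kappa$ and
$|\nabla(\phi-u)|\le CNe^{-\kappa r}$. With Eq.~(\ref{u}) this yields
\begin{equation}
|\phi|^2=N^2\,\frac{e^{-2\kappa r}}{r^2}\,[1+O(1/\kappa)],\qquad
\nabla|\phi|^2=-2\kappa|\phi|^2\,[\hat\x+O(1/\kappa)].
\label{phi}
\end{equation}
The first formula holds for $u^\dagger\phi$ as well.

The wall thickness enters through the convolution $F=v*|\phi|^2$. For $\y$ on
$\Sigma$, the mean value formula for the Helmholtz equation gives
\begin{equation}
\int v(\x-\y)\,\frac{e^{-2\kappa|\x|}}{|\x|}\,d^3x
=v_\kappa\frac{e^{-2\kappa|\y|}}{|\y|},\qquad
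v_\kappa=\int v(\x)\,\frac{\sinh2\kappa|\x|}{2\kappa|\x|}\,d^3x .
\end{equation}
As $\kappa\to\infty$ the positive integrand on the left concentrates at the
point $\x=(|\y|-b)\hat\y$ nearest to the emitter. Hence, with $r=|\y|$,
\begin{equation}
F(\y)=N^2v_\kappa\,\frac{e^{-2\kappa r}}{r(r-b)}\,[1+o(1)],\qquad
\nabla F=-2\kappa F\,[\hat\y+o(1)].
\label{F}
\end{equation}
These estimates are uniform over cages of bounded area in a fixed layer. Let
$dP(r)$ be the area of $\Sigma$ at distances between $r$ and $r+dr$, and let
$g_A$ be the value of $g$ for the free atom. From
$g-g_A=\lambda\langle u|W|\phi\rangle$ we obtain in the same way
\begin{equation}
Q(\kappa)\equiv\frac{g(-\kappa^2)-g_A(-\kappa^2)}{\lambda N^2v_\kappa}
=[1+o(1)]\int\frac{e^{-2\kappa r}}{r(r-b)}\,dP(r).
\label{Q}
\end{equation}
The function $Q$ is determined by the spectrum.

The three families of cages are defined in polar coordinates about the
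emitter:

(i) {\em Centered spheres}, $r=R$.

(ii) {\em Egg-shaped cages} (${\rm C}_{\infty v}$), $r=\rho(\xi)$ with
$\xi=\cos\theta\in[-1,1]$.

(iii) {\em Elongated cages} (${\rm D}_{\infty h}$), $r=\rho(\xi)$ with
$\xi=\cos^2\theta\in[0,1]$.

\noindent
The profile $\rho$ is any continuously differentiable function with $\rho'>0$
that is piecewise analytic, i.e., analytic on each of finitely many closed
subintervals. Family (ii) contains the sphere of radius $R$ with the atom
displaced by $d$, for which $\rho=d\xi+(R^2-d^2+d^2\xi^2)^{1/2}$. Family (iii)
contains prolate spheroids and tubes with hemispherical caps, with the atom at
the center. All geometries of Ref.~\cite{LW} are thus included.

The central result of this Letter is the following.

{\em (A) For every $\lambda\ne0$, two cages from families (i)--(iii) that have
the same gas-phase cross section in some window are identical. A centered
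sphere is determined in this way among all cages.}

To prove this, let $r_-$ be the shortest atom-wall distance. By Laplace's
method, Eq.~(\ref{Q}) behaves as a positive constant times
$e^{-2\kappa r_-}$, $\kappa^{-1}e^{-2\kappa r_-}$ and
$\kappa^{-1/2}e^{-2\kappa r_-}$ in cases (i), (ii) and (iii), respectively.
The spectrum therefore identifies the family. Suppose next that an arbitrary
cage has the spectrum of the centered sphere of radius $R$. Then
Eq.~(\ref{Q}) forces $P$ to have no weight below $R$ and weight $4\pi R^2$ at
$R$. The cage thus contains that sphere, and equals it because its interior is
connected.

It remains to compare two profiles $\rho_0\ne\rho_1$ in the same family. Put
$\delta\rho=\rho_1-\rho_0$ and $\rho_t=\rho_0+t\,\delta\rho$ for $0\le t\le1$.
These cages belong to the family, with $\rho_t'$ bounded below by a positive
constant and with uniformly bounded curvatures. Let $\mathbf n$ be the outward
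normal and $\gamma$ its angle with the radius vector. Then $\cos\gamma$ also
has a positive lower bound. Differentiating the resolvent gives
$dg/dt=\lambda\langle\phi|dW/dt|\phi\rangle$. This is $\lambda$ times the
first variation of $\int_\Sigma F\,dS$ at fixed $F$. The normal velocity times
the area element is $\rho_t^2\,\delta\rho\,d\Omega$, so by Eq.~(\ref{F})
\begin{align}
\frac{dg}{dt}&=\lambda\int(\mathbf n\cdot\nabla F+F\,{\rm div}\,\mathbf n)\,
\rho_t^2\,\delta\rho\,d\Omega\nonumber\\
&=-2\lambda\kappa N^2v_\kappa\int e^{-2\kappa\rho_t}\,
\frac{\rho_t}{\rho_t-b}\,[\cos\gamma+o(1)]\,\delta\rho\,d\Omega ,
\label{var}
\end{align}
where $o(1)$ is uniform in $t$ and in the direction.

By piecewise analyticity there are $\xi_*$ and $\eta>0$ such that $\delta\rho$
vanishes for $\xi<\xi_*$ and has one strict sign, say positive, for
$\xi_*<\xi\le\xi_*+2\eta\le1$. For large $\kappa$ the last integrand in
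Eq.~(\ref{var}) is positive on this interval. The first half of the interval
contributes at least $C^{-1}e^{-2\kappa\rho_t(\xi_*+\eta)}$. The region
$\xi>\xi_*+2\eta$ contributes at most $Ce^{-2\kappa\rho_t(\xi_*+2\eta)}$ in
absolute value, which is exponentially smaller. For large $\kappa$, then,
$dg/dt$ has the same strict sign for all $t$. The two cages have different
$g(-\kappa^2)$ and hence different spectra in every window. This proves (A).

For a model with finitely many parameters, finitely many photon energies
suffice and errors propagate linearly. Let $\rho$ range over a compact set of
profiles of one family, within a finite-dimensional linear space such as the
polynomials of a given degree. Then every window contains energies
$\omega_1,\dots,\omega_n$ such that
\begin{equation}
\max_\xi|\rho_1-\rho_0|\le C\max_{j\le n}
|\sigma_1(\omega_j)-\sigma_0(\omega_j)|
\label{stab}
\end{equation}
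for all pairs in the set. We use a standard compactness argument
\cite{Bourgeois}. Take $\omega_j$ dense in the window, and suppose that for
every $n$ some pair violates Eq.~(\ref{stab}) with $C=n$. Along a subsequence
both profiles converge, and so does their normalized difference, to some
$\delta\rho\ne0$. The two limiting profiles have equal spectra and coincide by
(A). Since $\sigma(\omega_j)$ is continuously differentiable in the
parameters, its derivative along $\delta\rho$ vanishes there for all $j$. The
continuation argument gives $dg/dt\equiv0$, contrary to what we deduced from
Eq.~(\ref{var}).

We now turn to cages with no assumed symmetry or convexity. Let
$\sigma^{(1)}$ be the term of first order in $\lambda$. This is the
single-scattering signal, which Ref.~\cite{KS} evaluated for a sphere.

{\em (B) The signal $\sigma^{(1)}$ in any window determines the distance
distribution $P$. Every cage satisfies}
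\begin{equation}
\Phi\equiv\max_{\tau>0}\frac1\pi\int\frac{\tau\,dP(r)}{(\tau+r^2)^2}\ \ge\ 1,
\label{Phi}
\end{equation}
{\em with equality if and only if it is a sphere, wherever the atom sits.
Moreover, any cage with the same $P$ as a cage of family (ii) is identical to
that cage.}

That single scattering measures a radial distribution is the principle of
EXAFS (extended x-ray absorption fine structure) \cite{SSL}. We must check
that the mixture of p and f waves loses no information. The first-order term
of $g(-\kappa^2)$ is $\lambda\int W|u|^2d^3x$. Suppose that two cages have the
same $\sigma^{(1)}$, and let $w(r)$ be the difference of the spherical
averages of their $W$. By Eq.~(\ref{u}),
\begin{equation}
\sum_{l=1,3}\frac{|c_l|^2}{N^2}\int w(r)\,B_l(1/\kappa r)^2\,
e^{-2\kappa r}dr=0 .
\end{equation}
The weights $|c_l|^2/N^2$ are nonnegative and sum to one. The function
$f(\kappa)=\int w\,r^{-6}e^{-2\kappa r}dr$ therefore obeys
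$|f^{(6)}|\le C\sum_{j=1}^6\kappa^{-j}|f^{(6-j)}|$. It follows that the vector
$X=(f,\kappa f',\dots,\kappa^5f^{(5)})$ satisfies $|X'|\le C|X|/\kappa$, so
$\kappa^C|X|$ is nondecreasing. But $X$ decays exponentially. Hence $X=0$, and
$w=0$ by uniqueness of the Laplace transform. Finally,
\begin{equation}
\int W(\x)\,\frac{\sin q|\x|}{q|\x|}\,d^3x
=\tilde v(q)\int\frac{\sin qr}{qr}\,dP(r),
\end{equation}
where $\tilde v$ is the Fourier transform of $v$. Since $\tilde v(0)>0$, the
spherical average of $W$ fixes the last integral near $q=0$. By analyticity it
fixes it for all $q$, and thus fixes $P$.

To prove Eq.~(\ref{Phi}) we map the cage conformally to a sphere, a device
familiar from Ref.~\cite{LY}. Under stereographic projection,
$4\tau\,d\x^2/(\tau+r^2)^2$ is the metric of the unit three-sphere $S^3$. The
expression maximized in Eq.~(\ref{Phi}) is the area of $\Sigma$ in this
metric, divided by $4\pi$. Because the emitter is inside the cage, the
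enclosed fraction of $S^3$ goes continuously from $1$ to $0$ as $\tau$ goes
from $0$ to $\infty$. For some $\tau$ it is $1/2$. The isoperimetric
inequality \cite{iso} then makes the area at least $4\pi$. Equality requires a
great sphere, whose bounded stereographic image is a round sphere. Conversely,
a sphere with $r_\pm=R\pm d$ has $dP=2\pi(R/d)\,r\,dr$ on $[r_-,r_+]$, and
\begin{equation}
\frac1\pi\int\frac{\tau\,dP}{(\tau+r^2)^2}
=1-\frac{(\tau-r_-r_+)^2}{(\tau+r_-^2)(\tau+r_+^2)} .
\label{sph}
\end{equation}
This formula also holds for $d=0$. Thus $\Phi=1$ for every sphere. Its
parameters follow from $\int dP=4\pi R^2$ and from the position
$\tau=R^2-d^2$ of the maximum.

The test is stable. At the bisecting value of $\tau$ the area is at most
$4\pi\Phi$. The interior of the cage therefore differs from a hemisphere of
$S^3$ by a volume of at most $C\sqrt{\Phi-1}$, with a universal constant
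\cite{BDF}. Furthermore, Eq.~(\ref{sph}) is linear in $P$ and never exceeds
one. Thermal motion of the atom in a spherical cage thus cannot produce
$\Phi>1$.

For the last part of (B), let $\Sigma_0$ belong to family (ii), and let
$\mu_0(r)$, $r_-\le r\le r_+$, be the inverse function of its profile $\rho$.
At distance $r$ this cage has a circle of length $\ell_0$, along which its
normal is tilted by $\gamma_0(r)$ from the radius:
\begin{equation}
\ell_0=2\pi r\sqrt{1-\mu_0^2},\qquad
\tan\gamma_0=\frac{\rho'(\mu_0)}{r}\sqrt{1-\mu_0^2}.
\label{egg}
\end{equation}
Let $\Sigma$ be any cage with the same $P$, and define $\mu$ by
\begin{equation}
2\pi\,[1+\mu(s)]=\int_{\Sigma,\ r<s}\frac{\cos\gamma}{r^2}\,dS .
\label{mu}
\end{equation}
The integral counts signed crossings of $\Sigma$ along rays from the emitter.
It is therefore the solid angle of the part of the sphere $r=s$ that lies
outside the cage. For $\Sigma_0$ this definition returns $\mu_0$. Since $P$
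has a density on $[r_-,r_+]$, $\mu$ is absolutely continuous, with
$\mu(r_\pm)=\pm1$. The difference $h=\mu_0-\mu$ thus vanishes at both ends.

Let $\ell(r)$ be the length of the intersection of $\Sigma$ with the sphere of
radius $r$. We use the two facts that underlie spherical symmetrization
\cite{CPS}. By the coarea formula, $\sin\gamma\,dS$ integrated over the strip
between $r$ and $r+dr$ equals $\ell\,dr$. By the isoperimetric inequality
\cite{iso}, $\ell\ge2\pi r\sqrt{1-\mu^2}$. Now insert the identity
\begin{equation}
\cos\gamma=\frac1{\cos\gamma_0}-\tan\gamma_0\sin\gamma
-\frac{1-\cos(\gamma-\gamma_0)}{\cos\gamma_0}
\end{equation}
in Eq.~(\ref{mu}) for both cages and subtract. The integral of the first term
depends only on $P$ and cancels, leaving
\begin{equation}
2\pi h(s)=\int_{r_-}^{s}\frac{\tan\gamma_0}{r^2}\,(\ell-\ell_0)\,dr
+\int_{\Sigma,\ r<s}\frac{1-\cos(\gamma-\gamma_0)}{r^2\cos\gamma_0}\,dS .
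\label{h}
\end{equation}
The second integrand is nonnegative. In the first we use Eq.~(\ref{egg}) and
\[
\sqrt{1-\mu_0^2}\left(\sqrt{1-\mu^2}-\sqrt{1-\mu_0^2}\right)
\ge-|\mu^2-\mu_0^2|\ge-2|h| .
\]
This gives $h'\ge-C|h|$ almost everywhere, with $C=2\max\rho'/r_-^2$. Hence
$h(s)\exp(C\int_{r_-}^s{\rm sgn}\,h\,dr)$ is nondecreasing. It vanishes at
both ends, so $h\equiv0$.

It follows that $\ell\ge\ell_0$. Both terms in Eq.~(\ref{h}) are then
nonnegative and must vanish, and by continuity $\gamma=\gamma_0(r)$ everywhere
on $\Sigma$. In particular every ray crosses $\Sigma$ transversally and
outward, and so exactly once. Thus $\Sigma$ is a differentiable graph
$r=r(\hat\x)$ with angular gradient $|\nabla r|=r\tan\gamma_0$. By
Eq.~(\ref{egg}), the continuous function $\Theta=\arccos\mu_0(r(\hat\x))$ has
$|\nabla\Theta|=1$ wherever $0<\Theta<\pi$. It therefore changes by at most
the angle between two directions. It takes both values $0$ and $\pi$,
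necessarily in opposite directions. Measuring $\theta$ from the first of
these, we have $\Theta\le\theta$ and $\pi-\Theta\le\pi-\theta$. Hence
$\Theta=\theta$ and $r=\rho(\cos\theta)$, which completes the proof of (B).

The reconstruction is explicit. Since $dP/dr=2\pi r^2\mu_0'/\cos\gamma_0$, the
profile solves
\begin{equation}
r\,\frac{d\mu_0}{dr}
=\left[\left(\frac1{2\pi r}\frac{dP}{dr}\right)^2-1+\mu_0^2\right]^{1/2},
\qquad\mu_0(r_-)=-1 .
\end{equation}
No such uniqueness can hold for every cage. For example, two separate bumps on
a centered sphere can be moved relative to each other without changing $P$.

Finally we restore multiple scattering.

{\em (C) Fix any nonspherical cage. For all $\lambda$ outside a discrete set,
its full spectrum differs in every window from that of every spherical cage,
whatever the radius and the position of the atom. Likewise, fix a cage of
family (ii) and any other cage. For all $\lambda$ outside a discrete set,
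their full spectra differ in every window.}

Consider two cages with different $P$. By the proof of (B), the first-order
terms of $g(-\kappa^2)$ differ for some large $\kappa$, which we now fix. We
have
\begin{equation}
g-g_A=\lambda\,\langle W^{1/2}u|(1-\lambda K)^{-1}|W^{1/2}u\rangle,\qquad
K=W^{1/2}G_AW^{1/2}.
\end{equation}
The operator $K$ is compact, so $(1-\lambda K)^{-1}$ is meromorphic in the
whole $\lambda$ plane. The difference of $g$ for the two cages is then
meromorphic, with nonzero slope at $\lambda=0$. Its zeros, together with the
poles of the two inverses, form a discrete set. For all other $\lambda$ the
spectra differ in every window. Combined with (B), this proves the second
statement.

The first statement involves a continuum of spheres. For a sphere with $d>0$,
Eq.~(\ref{Q}) reads
\begin{equation}
Q(\kappa)=\frac{\pi R}{d\,(R-d-b)}\,\frac{e^{-2\kappa(R-d)}}{\kappa}\,
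[1+o(1)].
\label{Rd}
\end{equation}
This gives $R-d$ and $R/d$ directly from the full spectrum. The case $d=0$ is
recognized by the absence of the factor $1/\kappa$. Now the integral in
Eq.~(\ref{Q}) does not involve $\lambda$. Hence at most one sphere, the same
for all $\lambda\ne0$, can share the spectrum of the given cage. By
Eq.~(\ref{Phi}) that sphere has a different $P$, and the preceding argument
applies to this single pair. This proves (C).

These results do not show that present data suffice for an inversion. No
oscillations were resolved in ${\rm Ce@C}_{82}^+$ \cite{Ce}, where both the
displacement \cite{KS} and the wall thickness \cite{DM} weaken them. Analytic
continuation amplifies noise, and we have not estimated the constant in
Eq.~(\ref{stab}). For the capped tube of Ref.~\cite{LW}, with radius 6.7 a.u.\
and half length 10 a.u., elementary integration at $\tau=64$ a.u.\ gives
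$\Phi\ge1.03$. This suggests that the sphere test needs an absolute
calibration at the percent level.

In conclusion, we have proved within a static continuous-shell model that the
fingerprints proposed in Ref.~\cite{LW} survive orientational averaging. In
the three axial families they determine the whole cage profile and the
position of the atom, at every well depth. Among arbitrary cages, the
single-scattering signal decides both whether the cage is spherical and
whether the atom is at its center. With full multiple scattering a centered
sphere is always recognized, while the other symmetry-free distinctions hold
outside a discrete set of depths that may depend on the cages. Whether this
set is always empty remains open, as does the extension to a self-consistent
and dynamically screening shell.

\end{document}
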